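\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\rar}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\leqt}{\trianglelefteq}
\newcommand{\milnor}{\mathrm K^{\mathrm M}}

\DeclareMathOperator{\mat}{M}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\slin}{SL}
\DeclareMathOperator{\elem}{E}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Stable rank of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the stable rank of a finite algebra over a commutative ring \(K\) in terms of the stable rank of \(K\), with no assumptions on the dimension. In particular, every integral extension of a \(\mathbb Q\)-algebra \(K\) has stable rank at most \(\sr(K) + 1\), and this is sharp already for quadratic extensions. The same bound holds for all non-commutative quasi-finite algebras over such \(K\) if \(\sr(K) \geq 2\). For general \(K\) the largest possible increment is the number of generators of the residue field extensions, so in positive characteristic a ring of stable rank one may have an integral extension of infinite stable rank.
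\end{abstract}

\section{Introduction}

The stable range conditions were introduced by Hyman Bass in \cite{Bass}. They are the standard hypotheses in the theorems on cancellation of modules, on normal subgroups of general linear groups, and on stability in algebraic \(K\)-theory. The main source of rings with finite stable rank is the following result from the same paper: if the maximal spectrum of a commutative ring \(K\) is a Noetherian space of dimension \(d\), then \(\sr(A) \leq d + 1\) for every finite \(K\)-algebra \(A\).

Robert Warfield extended this theorem to endomorphism rings of finitely presented modules in \cite{Warfield}. Bounds for commutative rings without the Noetherian hypothesis were found by Raymond Heitmann in \cite{Heitmann} and by Coquand, Lombardi, and Quitt\'e in \cite{CLQ}. All these results use some dimension of \(K\). But the stable rank of \(K\) itself may be much smaller than the dimension, see Estes and Ohm's paper \cite{EstesOhm} and Heinzer's examples \cite{Heinzer}. For instance, the algebra \(H^\infty\) of bounded holomorphic functions on the disk has stable rank \(1\) by Sergei Treil's theorem \cite{Treil}.

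Hence there is a basic problem: can the dimension in Bass's theorem be replaced by the stable rank of \(K\)? For matrix algebras the answer is given by Leonid Vaserstein's formula \(\sr(\mat(q, K)) = \lceil (\sr(K) - 1) / q \rceil + 1\) from \cite{VaserRank}. There are also results for rings with many units, see \cite{EstesGuralnick, GoodearlMenal}. For example, Estes and Guralnick showed that the class of local-global rings is closed under integral extensions, but the local-global condition is strictly stronger than \(\sr(K) = 1\). To our knowledge, for general \(K\) it was not known even whether \(\sr(K) < \infty\) implies \(\sr(A) < \infty\) for all finite algebras \(A\).

We solve this problem. It turns out that the right bound does not involve the rank of \(A\) as a module, it depends only on \(\sr(K)\) and on the inseparability of residue field extensions. For algebras with one generator we use a variant of the Euclidean algorithm. An arbitrary finite algebra is filtered by ideals that embed into simpler algebras, and in the non-commutative case such ideals are handled by Stein's relativization \cite{Stein} and by induction on the degree.

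Sections \(2\) and \(3\) deal with general properties of the stable rank and with monogenic algebras. The examples in section \(4\) give all lower bounds, and the filtration is constructed in section \(5\). In section \(6\) we obtain
\begin{theorem*}
Let \(K\) be a commutative ring, \(A\) be a commutative integral \(K\)-algebra, and \(r \geq 1\). Suppose that for every prime ideal of \(A\) all finite subextensions of the corresponding residue field extension are generated by \(r\) elements (one can take \(r = 1\) if \(K\) is a \(\mathbb Q\)-algebra). Then
\[\sr(A) \leq \sr(K) + r\]
and \(\elem(n, A)\) acts transitively on unimodular columns for \(n \geq \sr(K) + r\).
\end{theorem*}
The bound is attained for all values of \(\sr(K)\) and \(r\). For \(r = 1\) it is attained by \'etale quadratic extensions of \(\mathbb Q\)-algebras, although the transitivity holds in the same range as for \(K\) itself. The last section contains the non-commutative version.
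\begin{theorem*}
Let \(K\) be a commutative ring, \(A\) be a finite \(K\)-algebra, and \(r \geq 1\). Suppose that for every prime ideal \(\mathfrak p \leqt K\) the centers of the simple factors of \(A \otimes_K \kappa(\mathfrak p)\) are generated by \(r\) elements over \(\kappa(\mathfrak p)\). Then
\[\sr(A) \leq \max(\sr(K) + r, 3).\]
In particular, if \(K\) has finite stable rank, then so do all finite \(K\)-algebras. If \(K\) is a \(\mathbb Q\)-algebra, then \(\sr(A) \leq \max(\sr(K) + 1, 3)\) for every quasi-finite \(K\)-algebra \(A\).
\end{theorem*}
By the same examples this bound is optimal for \(\sr(K) + r \geq 3\). In the remaining case \(\sr(K) = r = 1\) the value \(2\) occurs, and we do not know whether a non-commutative algebra may have stable rank \(3\).

\section{Stable rank}

Rings are associative and unital unless otherwise stated, subrings contain the identity, and the word ``ideal'' means a two-sided ideal. The letter \(K\) always denotes a commutative ring, and \(\kappa(\mathfrak p)\) is its residue field at a prime ideal \(\mathfrak p\). A \(K\)-algebra is finite if it is finitely generated as a module, and direct limits of finite algebras are called quasi-finite. We write \(M_y\) for the localization of a \(K\)-module \(M\) at the powers of \(y \in K\). Nakayama's lemma is often used in the following form: if \(M\) is a finite \(K\)-module and \(\mathfrak d M = M\) for an ideal \(\mathfrak d\), then \(\mathfrak d + \Ann(M) = K\).

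The group \(\elem(n, A)\) is generated by the elementary transvections \(T_{ij}(a)\), it acts from the left on the set \(A^n\) of columns. The standard basis of \(A^n\) is denoted by \(e_1, \ldots, e_n\). Let \(J\) be a left ideal of \(A\). A column \(v \in A^n\) is unimodular modulo \(J\) if \(J + \sum_i A v_i = A\), and it is unimodular if this holds for \(J = 0\).

The stable rank \(\sr(A)\) is the least \(n \geq 1\) such that for every left ideal \(J\) every column of length \(n\) that is unimodular modulo \(J\) is congruent modulo \(J\) to a unimodular one. Since it suffices to check this for principal \(J\), this is the usual definition. By \cite{VaserRank} the condition then holds for all \(n \geq \sr(A)\). Clearly, \(\sr(A / I) \leq \sr(A)\) for every ideal \(I\).

Let \(n \geq 2\). For \(v, w \in A^n\) we write \(v \sim_J w\) if \(gv \equiv w \pmod J\) for some \(g \in \elem(n, A)\). This is an equivalence relation preserving unimodularity modulo \(J\). The class of \(v\) does not change if we add to \(v_i\) an element of \(J + \sum_{j \neq i} A v_j\). Hence \(v \sim_J e_1\) if some entry of \(v\) is invertible or if some proper subcolumn of \(v\) is unimodular modulo \(J\).

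Let \(I \leqt A\) be an ideal. We say that the pair \((A, I)\) is \(n\)-transitive if \(v \sim_J e_1\) for every left ideal \(J\) and every \(v \in A^n\) such that \(v\) is unimodular modulo \(J\) and \(v \equiv e_1 \pmod I\). The ring \(A\) is called \(n\)-transitive if the pair \((A, A)\) is \(n\)-transitive. For such \(v\) we may multiply a relation \(\sum_i x_i v_i + c = 1\) by \(1 - v_1\) from the left, so
\begin{equation}\label{Relation}
v_1 + \sum_i z x_i v_i + zc = 1, \text{ where } z = 1 - v_1 \in I \text{ and } c \in J.
\end{equation}

The next lemma collects standard arguments, compare \cite{Bass, VaserRank}.

\begin{lemma}\label{Basic}
Let \(A\) be a ring, \(I \leqt A\), and \(n \geq 2\). Then:
\begin{enumerate}
\item If \(\sr(A) \leq n - 1\), then \(A\) is \(n\)-transitive. If \(A\) is \(n\)-transitive, then \(\sr(A) \leq n\), so \(A\) is \(l\)-transitive for all \(l \geq n\).
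\item Factor-rings and direct limits of \(n\)-transitive rings are \(n\)-transitive.
\item If \(A / I\) and \((A, I)\) are \(n\)-transitive, then \(A\) is \(n\)-transitive.
\item If \(I\) is a nil ideal or \(I\) is contained in an \(n\)-transitive subring \(B \subseteq A\), then \((A, I)\) is \(n\)-transitive.
\item If \(A\) is \(n\)-transitive, \(n' \geq 2\), and \((n' - 1) q + 1 \geq n\), then \(\mat(q, A)\) is \(n'\)-transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(v\) be unimodular modulo \(J\). If \(\sr(A) \leq n - 1\), then we can make \((v_1, \ldots, v_{n - 1})\) unimodular by adding elements of \(J + A v_n\), hence \(v \sim_J e_1\). Conversely, if \(gv \equiv e_1\), then \(v\) is congruent to the unimodular column \(g^{-1} e_1\). This proves \((1)\). The claims \((2)\) and \((3)\) hold because elementary transvections lift along surjections and a relation \(\sum_i x_i v_i + c = 1\) involves only finitely many elements. In \((4)\) either \(v_1\) is invertible or \(v \in B^n\) is unimodular modulo \(B \cap J\) by (\ref{Relation}).

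In \((5)\) a left ideal \(J\) of \(\mat(q, A)\) consists of all matrices with the rows from some submodule \(N\) of the left module of rows. Let \(M\) be the factor-module by \(N\) and \(m_1, \ldots, m_q\) be its standard generators. A column of length \(n'\) over \(\mat(q, A)\), unimodular modulo \(J\) and considered modulo \(J\), is the same as a generating sequence \(v_1, \ldots, v_l\) of \(M\) with \(l = n'q\). Also \(\elem(n', \mat(q, A)) = \elem(l, A)\). So it suffices to show that for \(l \geq n + q - 1\) the group \(\elem(l, A)\) moves every generating sequence to \((m_1, \ldots, m_q, 0, \ldots, 0)\). We use induction on \(q\), starting from \(q = 0\). Since \(A\) is \(l\)-transitive, we may assume that \(v_1 \equiv m_1\) modulo \(\sum_{i \geq 2} A m_i\). Then \(m_2, \ldots, m_q\) generate \(M / A v_1\), so we may also assume that \((v_2, \ldots, v_l) \equiv (m_2, \ldots, m_q, 0, \ldots, 0)\) modulo \(A v_1\). Subtracting multiples of \(v_1\) turns this congruence into an equality, and after that \(v_1\) may be replaced by \(m_1\).
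\end{proof}

\section{Monogenic algebras}

We start with a variant of Suslin's lemma on leading coefficients, see \cite[chapter III]{Lam}.

\begin{lemma}\label{Monic}
Let \(\mathfrak a \leqt K[t]\) be an ideal containing a monic polynomial. Suppose that \(f_1, \ldots, f_k \in K[t]\) have degrees at most \(m\) and their coefficients together generate the unit ideal of \(K\). Then \(\mathfrak a + (f_1, \ldots, f_k)\) contains a monic polynomial of degree \(m\).
\end{lemma}
\begin{proof}
The \(K\)-module \(M = K[t] / (\mathfrak a + (f_1, \ldots, f_k))\) is finite. For every maximal ideal \(\mathfrak m \leqt K\) some \(f_i\) is non-zero modulo \(\mathfrak m\), hence \(M / \mathfrak m M\) is spanned by \(t^j\) with \(0 \leq j < m\). By Nakayama's lemma these elements span \(M\), and it remains to express \(t^m\) through them.
\end{proof}

\begin{prop}\label{Monogenic}
Let \(A\) be a commutative finite \(K\)-algebra generated by \(r \geq 1\) elements as an algebra. Then \(A\) is \(n\)-transitive for \(n \geq \sr(K) + r\). In particular, \(\sr(A) \leq \sr(K) + r\).
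\end{prop}
\begin{proof}
By lemma \ref{Basic}(1) and induction on \(r\) we may assume that \(r = 1\). Then we have to prove that \(v \sim_{\mathfrak a} e_1\) whenever \(\mathfrak a \leqt K[t]\) contains a monic polynomial and \(v \in K[t]^n\) is unimodular modulo \(\mathfrak a\). Adding an element of \(\mathfrak a\), we make \(v_1\) monic of some degree \(m\). If \(m = 0\), we are done. Otherwise we are going to decrease \(m\).

After division by \(v_1\) the polynomials \(v_2, \ldots, v_n\) have degrees at most \(m - 1\). Let \(\mathfrak d \leqt K\) be the ideal generated by their \((n - 1) m\) coefficients. The finite \(K\)-module \(M = K[t] / (\mathfrak a + (v_1))\) satisfies \(\mathfrak d M = M\), so the column of these coefficients is unimodular modulo \(\Ann(M) = K \cap (\mathfrak a + (v_1))\). Since \((n - 1) m \geq \sr(K)\), we can make this column unimodular by adding elements of \(\Ann(M)\). This does not change the class of \(v\).

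Now by lemma \ref{Monic} the ideal \(\mathfrak a + (v_2, \ldots, v_n)\) contains a monic polynomial \(g\) of degree \(m - 1\). Hence \(v_1\) may be replaced by the sum of \(g\) and the remainder of \(v_1\) modulo \(g\), and this sum is monic of degree \(m - 1\).
\end{proof}

\section{Examples}

Here we show that proposition \ref{Monogenic} cannot be improved. In the first example we adjoin generic solutions of the stable range condition. For \(s = 1\) this construction is also used in \cite{KhuranaMittal}. Topological lower bounds for the stable rank go back to \cite{VaserRank}.

\begin{example}\label{Quadratic}
For every \(s \geq 1\) there are a commutative \(\mathbb Q\)-algebra \(K\) and a unit \(t \in K\) such that \(\sr(K) = s\) and \(A = K[\tau] / (\tau^2 - t)\) has stable rank \(s + 1\).

Let \(R_0 = \mathbb Q[t^{\pm 1}, v_1, \ldots, v_s, w_1, \ldots, w_s] / (\sum_i v_i w_i - 1)\). Given \(R_j\), choose a unimodular column \((a_1, \ldots, a_s, b)\) over \(R_j\) and put
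\[R_{j + 1} = R_j[y_1, \ldots, y_s, z_1, \ldots, z_s] / \bigl(\textstyle\sum_i y_i (a_i + z_i b) - 1\bigr).\]
All these rings are countable, so we can arrange that every unimodular column of length \(s + 1\) over every \(R_j\) is chosen at some later step. Then \(K = \varinjlim_j R_j\) has stable rank at most \(s\).

Let \(X_0\) be a smooth irreducible complex variety with a morphism to \(\Spec(R_0)\) and \(X_j\) be its base change to \(R_j\). Then \(X_{j + 1}\) is a locally trivial bundle with the fiber \(\mathbb C^{s - 1}\) over the complement to \(Z = \{a + zb = 0\}\) in \(X_j \times \mathbb C^s\). By unimodularity \(Z\) is isomorphic to the open subset \(\{b \neq 0\}\) of \(X_j\). It follows by induction that all \(X_j\) are smooth and irreducible, and each \(Z\) is either empty or smooth connected of codimension \(s\). The Gysin sequence for rational singular cohomology gives an exact sequence
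\begin{equation}\label{Gysin}
0 \rar \mathrm H^{2s - 1}(X_j) \rar \mathrm H^{2s - 1}(X_{j + 1}) \rar \mathrm H^0(Z).
\end{equation}

We apply this twice. First take the quadric \(Q_0 = \{\sum_i v_i w_i = 1\}\) with \(t = 1\). The map \(v \colon Q_0 \rar \mathbb C^s \setminus \{0\}\) is a homotopy equivalence. Hence \(v^*(\omega) \neq 0\) on every \(Q_j\), where \(\omega\) is a generator of \(\mathrm H^{2s - 1}(\mathbb C^s \setminus \{0\})\). Next take \(Y_0 = \mathbb C^* \times Q_0\) with the coordinate \(\tau\) on \(\mathbb C^*\) and \(t = \tau^2\). The involution \(\iota \colon \tau \mapsto -\tau\) acts on all \(Y_j\) and on the sequences (\ref{Gysin}). It acts trivially on \(\mathrm H^{2s - 1}(Y_0)\) and on each \(\mathrm H^0(Z)\). A unipotent involution of a rational vector space is trivial, so \(\iota\) acts trivially on all \(\mathrm H^{2s - 1}(Y_j)\).

The column \(\frac{1 + \tau}2 v + \frac{1 - \tau}2 e_1 \in A^s\) is unimodular modulo \(t - 1 = (\tau - 1)(\tau + 1)\). Suppose that it is congruent to a unimodular column \(f\). For large \(j\) we obtain a map \(f \colon Y_j \rar \mathbb C^s \setminus \{0\}\) such that \(f = v\) and \(f \circ \iota = e_1\) on the subvariety \(Q_j = \{\tau = 1\}\). This contradicts the equality \(\iota^* f^*(\omega) = f^*(\omega)\). Therefore \(s + 1 \leq \sr(A) \leq \sr(K) + 1 \leq s + 1\).
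\end{example}

In positive characteristic we need Milnor \(K\)-groups. Let \(L / F\) be a function field in one variable. For its place \(\nu\) with the residue field \(F(\nu)\) there is the residue map \(\partial_\nu \colon \milnor_{N + 1}(L) \rar \milnor_N(F(\nu))\), and \(\partial_\nu(\{f\} \cdot \xi) = \pm \{f(\nu)\} \cdot \partial_\nu(\xi)\) if \(f\) is a unit at \(\nu\). The reciprocity law says that \(\sum_\nu \mathrm N_{F(\nu) / F}(\partial_\nu(\xi)) = 0\) for all \(\xi\), see \cite{BassTate} and \cite[proposition 2.2]{Rost}. Also, by the Bloch--Kato--Gabber theorem \cite[theorem 2.1]{BlochKato} the map
\[\milnor_N(F) / p \rar \Omega^N_F, \quad \{f_1, \ldots, f_N\} \mapsto \frac{df_1}{f_1} \wedge \ldots \wedge \frac{df_N}{f_N}\]
to absolute differential forms is injective for every field \(F\) of characteristic \(p\). The way we apply the reciprocity law to curves in an affine space comes from \cite{SuslinMennicke} and \cite{Totaro}.

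\begin{prop}\label{Inseparable}
Let \(F\) be a field of characteristic \(p\), \(k = F^p\), and \(N \geq 1\). Suppose that \(du_1, \ldots, du_N \in \Omega^1_F\) are linearly independent for some \(u_i \in F\). Then there is a localization \(K\) of \(k[x_1, \ldots, x_N]\) such that \(\sr(K) = 1\) and \(\sr(K \otimes_k F) \geq N + 1\).
\end{prop}
\begin{proof}
Let \(z\) be a closed point of the affine space \(\mathbb A^N_F\). We call an index \(i\) free at \(z\) if \(x_i(z) \notin \{0, 1\}\). The point \(z\) is called essential if the differentials \(d(x_i(z)) \in \Omega^1_{F(z)}\) with free \(i\) are linearly independent. Let \(\Sigma\) be the multiplicative set of polynomials from \(k[x_1, \ldots, x_N]\) without essential zeros and \(K = \Sigma^{-1} k[x_1, \ldots, x_N]\).

Take a unimodular pair \((a, b)\) over \(K\). Multiplying it by a unit, we may assume that \(a\) and \(b\) are polynomials, they have no common essential zeros. We are looking for a polynomial \(\ell\) over \(k\) of degree at most \(1\) such that \(a + \ell b \in \Sigma\). If \(z\) is an essential zero of \(a + \ell b\), then \(b(z) \neq 0\) and \(f = a / b + \ell\) vanishes at \(z\). Elements of \(k\) have zero differentials, so \(\sum_i \frac{\partial f}{\partial x_i}(z)\, d(x_i(z)) = 0\). It follows that \(\frac{\partial f}{\partial x_i}(z) = 0\) for all free \(i\). In other words, \(z\) is a singular zero of the restriction of \(f\) to one of the \(3^N\) affine subspaces obtained by setting some coordinates equal to \(0\) or \(1\). For a fixed geometric point of such a subspace of dimension \(e\) this imposes \(e + 1\) independent affine conditions on \(\ell\). Hence all bad \(\ell\) lie in a proper subvariety of the space of coefficients. Since \(k\) is infinite, the required \(\ell\) exists and \(\sr(K) = 1\).

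Let \(\varphi(x) = x / (x - 1)\) and \(\lambda_i = \varphi(u_i)\), so \(\varphi(\lambda_i) = u_i\) and \(\lambda_i \notin \{0, 1\}\). The rational point \(\lambda = (\lambda_1, \ldots, \lambda_N)\) is essential. The column with the entries \(x_i - \lambda_i\) is unimodular modulo \(w = \prod_i x_i (x_i - 1)\). Suppose that \(\sr(K \otimes_k F) \leq N\). Then there are an open subset \(U \subseteq \mathbb A^N_F\) containing all essential points and regular functions \(g_i\) on \(U\) such that \(x_i - \lambda_i + w g_i\) have no common zeros on \(U\). Consider the closed subscheme of \(U \times \mathbb A^1\) given by the equations
\[x_i - \lambda_i + \tau w g_i = 0 \text{ for } 1 \leq i \leq N,\]
where \(\tau\) is the coordinate on \(\mathbb A^1\). It has no points with \(w = 0\) or \(\tau = 1\), and its only point with \(\tau = 0\) is \((\lambda, 0)\). The left hand sides of the equations together with \(\tau\) form a regular system of parameters at \((\lambda, 0)\). Hence the irreducible component \(C\) passing through this point is a curve, it is regular at \((\lambda, 0)\) with the uniformizer \(\tau\).

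Let us compute the residues of
\[\xi = \{\varphi(\tau), \varphi(x_1), \ldots, \varphi(x_N)\} \in \milnor_{N + 1}(F(C)).\]
If \(\tau\) or some \(x_i\) has a pole at a place \(\nu\), then the corresponding entry of \(\xi\) takes the value \(1\) at \(\nu\), so \(\partial_\nu(\xi) = 0\). Otherwise \(\nu\) lies over a closed point \(z \in \mathbb A^N_F\). If \(z\) is not essential, then the symbol formed by \(\varphi(x_i(z))\) with free \(i\) is divisible by \(p\) by the Bloch--Kato--Gabber theorem. This symbol is a factor of \(\partial_\nu(\xi)\), so \(\partial_\nu(\xi)\) is also divisible by \(p\). If \(z\) is essential, then \(z \in U\) and \(\nu\) lies over a point of \(C\). In this case all entries of \(\xi\) are units at \(\nu\), unless \(\nu\) is the unique place over \((\lambda, 0)\). At this last place the residue is \(\pm \{u_1, \ldots, u_N\}\).

By the reciprocity law \(\{u_1, \ldots, u_N\}\) is divisible by \(p\) in \(\milnor_N(F)\). This is impossible, because \(du_1 \wedge \ldots \wedge du_N \neq 0\).
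\end{proof}

\begin{example}\label{Tower}
Let \(s, r \geq 1\), \(N = s + r - 1\), and \(F = \mathbb F_p(u_1, \ldots, u_N)\). Take \(K\) from proposition \ref{Inseparable} and put \(K_j = K[u_1, \ldots, u_j] \subseteq K \otimes_k F\). We know that \(\sr(K_0) = 1\) and \(\sr(K_N) \geq N + 1\), while \(\sr(K_{j + 1}) \leq \sr(K_j) + 1\) by proposition \ref{Monogenic}. Hence \(\sr(K_j) = j + 1\) for all \(j\). So \(K_{s - 1} \subseteq K_N\) is a finite extension of regular Noetherian domains with \(r\) generators, and the stable ranks of these rings are \(s\) and \(s + r\).
\end{example}

\begin{example}\label{Infinite}
Let \(F = \mathbb F_p(u_1, u_2, \ldots)\) and \(K\) be the product of the rings from proposition \ref{Inseparable} over all \(N \geq 1\). Then \(\sr(K) = 1\). The integral extension \(K \otimes_k F\) has factor-rings of arbitrarily large stable rank, so \(\sr(K \otimes_k F) = \infty\).
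\end{example}

\section{Stratification}

From now on we fix a commutative ring \(K\) of finite stable rank and an integer \(r \geq 1\). Let \(A\) be a finite \(K\)-algebra. By simple factors of \(A\) we mean the simple factor-algebras of \(A \otimes_K \kappa(\mathfrak p)\) for all \(\mathfrak p \in \Spec(K)\). Each of them is isomorphic to \(\mat(q, D)\), where \(D\) is a division algebra of dimension \(d^2\) over its center. The pair \((q, d)\) is called the type of this factor and \(qd\) is called its degree. We say that \(A\) is \(r\)-bounded if the centers of all simple factors are generated by \(r\) elements over the corresponding fields \(\kappa(\mathfrak p)\).

Let \(L\) be a commutative ring. A block of type \((q, d)\) over \(L\) is an algebra \(\mat(q, D)\), possibly zero, where
\begin{itemize}
\item \(D\) is an Azumaya algebra over a commutative finite \(L\)-algebra \(Z\);
\item \(D\) has a basis \(c_1 = 1, c_2, \ldots, c_{d^2}\) over \(Z\);
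\item \(Z\) is generated as an \(L\)-algebra by some elements \(\theta_1, \ldots, \theta_r\) with invertible \(\theta_1\).
\end{itemize}
For example, the simple factors of an \(r\)-bounded algebra are blocks of the same types over \(\kappa(\mathfrak p)\). An \(L\)-algebra is called standard if its factor-algebra by some nilpotent ideal is a finite product of blocks. Standard algebras are preserved under extension of scalars and under passing to factor-algebras, since ideals of an Azumaya algebra are extended from its center. These operations do not create new types of blocks.

\begin{lemma}\label{Strata}
Let \(A\) be an \(r\)-bounded finite \(K\)-algebra. Then there are \(y_1, \ldots, y_l \in K\) such that \(y_l = 1\), all algebras \((A / (y_1, \ldots, y_{j - 1}) A)_{y_j}\) are standard over \(K_{y_j}\), and the types of their blocks are types of simple factors of \(A\).
\end{lemma}
\begin{proof}
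Call a commutative \(K\)-algebra \(L\) admissible if \(A \otimes_K L\) is standard over \(L\) with such types of blocks. A commutative algebra over an admissible one is admissible.

Fix \(\mathfrak p \in \Spec(K)\). The field \(\kappa = \kappa(\mathfrak p)\) is the direct limit of the rings \(L = (K / \mathfrak a)_h\), where \(\mathfrak a \subseteq \mathfrak p\) is a finitely generated ideal and \(h \notin \mathfrak p\). We claim that one of them is admissible. Using a multiplication table for module generators of \(A\), we find a surjection \(A' \rar A\) from a finite \(K\)-algebra that is finitely presented as an algebra. After adding finitely many relations we have \(A' \otimes_K \kappa \cong A \otimes_K \kappa\). The factor-algebra of \(A' \otimes_K \kappa\) by its radical is a product of blocks. It is given by finitely many structure constants, and the Azumaya condition means that a certain determinant is invertible. Hence it is extended from a product of blocks \(P\) over some \(L\), and \(P\) is a free \(L\)-module. Enlarging \(L\), we also descend the projection to a surjective homomorphism \(A' \otimes_K L \rar P\). Its kernel is a direct summand as an \(L\)-module, so it is finite and commutes with extension of scalars. Therefore the kernel becomes nilpotent after enlarging \(L\) once more. Then \(A' \otimes_K L\) and its factor-algebra \(A \otimes_K L\) are standard, as claimed.

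The constructible topology on \(\Spec(K)\) is compact, so \(\Spec(K)\) is covered by the spectra of finitely many admissible rings \((K / \mathfrak a_\alpha)_{h_\alpha}\). Let \(f_1, \ldots, f_k\) be the list of all \(h_\alpha\) and of generators of all \(\mathfrak a_\alpha\). Enumerate the subsets \(\sigma_1, \ldots, \sigma_l\) of \(\{1, \ldots, k\}\) in such a way that their cardinalities do not increase, and put \(y_j = \prod_{i \in \sigma_j} f_i\). Then \(y_l = 1\). If \(i \notin \sigma_j\), then \(f_i y_j\) is one of \(y_1, \ldots, y_{j - 1}\). Hence every \(f_i\) is either zero or invertible in \(L_j = (K / (y_1, \ldots, y_{j - 1}))_{y_j}\). If \(L_j \neq 0\), then by considering any of its prime ideals we see that \(\mathfrak a_\alpha L_j = 0\) and \(h_\alpha\) is invertible in \(L_j\) for some \(\alpha\). So all \(L_j\) are admissible, and blocks over \(L_j\) are blocks over \(K_{y_j}\).
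\end{proof}

We are going to deal with one block at a time. A stratum of type \((q, d)\) is a triple \((A, y, C)\), where \(A\) is a finite \(K\)-algebra, \(y \in K\), the map \(yA \rar A_y\) is injective, and \(A_y = C \times C'\) for a block \(C\) of type \((q, d)\) over \(K_y\) and some algebra \(C'\). We identify \(yA\) with its image in \(A_y\) and \(C\) with the ideal \(C \times 0\). Every element of \(C\) lies in \(yA\) after multiplication by a large power of \(y\). A type \((q, d)\) is called \(n\)-good if for every stratum \((A, y, C)\) of this type there is an ideal \(I \leqt A\) such that \(I_y = C\) and the pair \((A, I)\) is \(n\)-transitive.

\begin{lemma}\label{Devissage}
Let \(A\) be an \(r\)-bounded finite \(K\)-algebra. If the types of all its simple factors are \(n\)-good, then \(A\) is \(n\)-transitive.
\end{lemma}
\begin{proof}
By lemma \ref{Strata} and descending induction on \(j\) it suffices to prove the following: a finite algebra \(A\) is \(n\)-transitive provided that \(A / yA\) is \(n\)-transitive and \(A_y\) is standard with blocks of \(n\)-good types. We use induction on the number of blocks.

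Let \(N \leqt A\) be the preimage of the nilpotent ideal of \(A_y\) from the definition. Then \(yN\) is a nil ideal, so by lemma \ref{Basic} we may replace \(A\) by \(A / yN\). Now \(A_y\) is a product of blocks. Moreover, \(yA \rar A_y\) is injective, because \(ya \in N\) implied \(a \in N\). If there are no blocks, then \(yA = 0\) and we are done. Otherwise choose a block \(C\) and an ideal \(I\) with \(I_y = C\) such that \((A, I)\) is \(n\)-transitive. The algebra \(A / I\) is \(n\)-transitive by the induction hypothesis, and we apply lemma \ref{Basic}(3).
\end{proof}

\begin{lemma}\label{Conductor}
Let \((A, y, C)\) be a stratum and \(Z\) be the center of \(C\). Then:
\begin{enumerate}
\item If \(X \subseteq A\) is a \(K\)-submodule and \(C \subseteq X_y\), then there is an ideal \(I \leqt A\) such that \(I \subseteq X \cap yA\) and \(I_y = C\).
\item There is a central subalgebra \(S \subseteq A\) generated by \(r\) elements such that \(S_y = Z + K_y 1\).
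\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\eps\) be the identity of \(C\). Choose \(x \in A\) with the image \(y^e \eps\) for some \(e\). The ideal \(AxA\) is a finite \(K\)-module with the localization \(C\), so \(I = y^{e'} AxA\) satisfies \((1)\) for large \(e'\).

Multiplying the generators \(\theta_i\) of \(Z\) by powers of \(y\), we may assume that they lie in \(yA\). They are central in \(A\), since their commutators with elements of \(A\) lie in \(yA\) and vanish in \(A_y\). Let \(S = K[\theta_1, \ldots, \theta_r]\). The inverse of \(\theta_1\) in \(Z\) is integral over \(K_y\), hence \(\eps \in \theta_1 K_y[\theta_1] \subseteq S_y\). This gives \((2)\).
\end{proof}

\section{Commutative algebras}

\begin{lemma}\label{DegreeOne}
The type \((1, 1)\) is \(n\)-good for \(n \geq \sr(K) + r\).
\end{lemma}
\begin{proof}
For a stratum of this type we have \(C = Z\). By lemma \ref{Conductor} there is an ideal \(I \leqt A\) such that \(I_y = C\) and \(I\) is contained in a commutative finite subalgebra with \(r\) generators. The pair \((A, I)\) is \(n\)-transitive by proposition \ref{Monogenic} and lemma \ref{Basic}(4).
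\end{proof}

\begin{theorem}\label{Commutative}
Let \(A\) be a commutative integral \(K\)-algebra. Suppose that for every prime ideal of \(A\) all finite subextensions of the corresponding residue field extension are generated by \(r\) elements. Then \(A\) is \(n\)-transitive for \(n \geq \sr(K) + r\). In particular, \(\sr(A) \leq \sr(K) + r\).
\end{theorem}
\begin{proof}
The simple factors of a finite subalgebra \(B \subseteq A\) are its residue fields, and they embed into residue fields of \(A\) by the lying over theorem. So \(B\) is \(r\)-bounded, and it is \(n\)-transitive by lemmas \ref{Devissage} and \ref{DegreeOne}. It remains to pass to the direct limit.
\end{proof}

By the primitive element theorem one can take \(r = 1\) if all residue field extensions are separable. For example, let \(K\) be a \(\mathbb Q\)-algebra of stable rank \(1\), such as \(H^\infty\). Then every commutative integral \(K\)-algebra \(A\) is \(2\)-transitive, hence \(\slin(n, A) = \elem(n, A)\) for all \(n \geq 2\).

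In example \ref{Tower} the residue field extensions have degrees dividing \(p^r\), so all their subextensions are generated by \(r\) elements. Hence the bound in theorem \ref{Commutative} is attained for all \(\sr(K)\) and \(r\). By example \ref{Infinite} there is no bound at all without a condition on the residue fields.

\section{Non-commutative algebras}

For a non-unital \(K\)-algebra \(\mathfrak o\) let \(\mathfrak o \rtimes K\) be the algebra with the adjoined identity. We denote by \(\elem(l, \mathfrak o)\) the subgroup of \(\gl(l, \mathfrak o \rtimes K)\) generated by \(T_{ij}(a)\) for \(a \in \mathfrak o\), without taking the normal closure. The proof of the following lemma is Suslin's normality argument from \cite{SuslinSL}.

\begin{lemma}\label{Conjugation}
If \(l \geq 3\) and \(g \in \gl(l, K)\), then \(g \elem(l, \mathfrak o^2) g^{-1} \leq \elem(l, \mathfrak o)\).
\end{lemma}
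\begin{proof}
For \(a, b \in \mathfrak o\) we have \(g T_{ij}(ab) g^{-1} = 1 + u\, ab\, w\), where \(u\) is a column and \(w\) is a row over \(K\), \(wu = 0\), and \(xu = 1\) for some row \(x\) over \(K\). The formula
\[w = \sum_{\alpha < \beta} (w_\alpha x_\beta - w_\beta x_\alpha) (u_\beta e_\alpha^{\mathrm t} - u_\alpha e_\beta^{\mathrm t})\]
decomposes \(w\) into a sum of rows that annihilate \(u\) and have a zero entry. The matrix \(1 + u\, ab\, w\) is the product of the corresponding matrices for the summands, so we may assume that \(w_k = 0\) for some \(k\). Let \(u' = u - e_k u_k\), then \(wu' = 0\) and
\[1 + u\, ab\, w = [1 + u' a e_k^{\mathrm t}, 1 + e_k b w]\, (1 + e_k u_k\, ab\, w),\]
where \([f, h] = fhf^{-1}h^{-1}\). All three matrices on the right lie in \(\elem(l, \mathfrak o)\).
\end{proof}

Let \(\mathrm P(n, d)\) be the following statement: every \(r\)-bounded finite \(K\)-algebra with simple factors of degrees at most \(d\) is \(n\)-transitive. We prove it by induction on \(d\). The next lemma shows that for the blocks with \(q \geq 2\) about a half of the entries of a column suffices.

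\begin{lemma}\label{MatrixBlocks}
Suppose that \(\mathrm P(n, d)\) holds, \(n' \geq 2\), and \(2n' - 1 \geq n\). Then the type \((q, d)\) is \(n'\)-good for every \(q \geq 2\).
\end{lemma}
\begin{proof}
Let \((A, y, C)\) be a stratum with \(C = \mat(q, D)\). Choose a finite \(K\)-submodule \(\mathfrak o \subseteq D\) such that \(\mathfrak o_y = D\). Multiplying it by a large power of \(y\), we get \(\mathfrak o^2 \subseteq y \mathfrak o\) and \(\mat(q, \mathfrak o) \subseteq yA\). Since \((\mathfrak o^4)_y = D\), there is \(e \geq 0\) such that \(\mathfrak a = y^e \mathfrak o\) lies in \(\mathfrak o^4\). Note that \(\mathfrak a^2 \subseteq y \mathfrak a\).

Consider the finite algebra \(B = \mathfrak a \rtimes K\). If \(y \in \mathfrak p\), then \(\mathfrak a \otimes_K \kappa(\mathfrak p)\) has zero multiplication. Otherwise \(B \otimes_K \kappa(\mathfrak p) \cong (D \otimes_K \kappa(\mathfrak p)) \times \kappa(\mathfrak p)\). Hence \(B\) is \(r\)-bounded with simple factors of degrees at most \(d\), so it is \(n\)-transitive. By lemma \ref{Basic}(5) the ring \(\mat(q, B)\) is \(n'\)-transitive.

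By lemma \ref{Conductor} there is an ideal \(I \leqt A\) such that \(I \subseteq \mat(q, \mathfrak a)\) and \(I_y = C\). Let \(v = e_1 + v'\) be a column of length \(n'\) unimodular modulo a left ideal \(J\), where \(v'\) has entries in \(I\). The same expression \(e_1 + v'\) defines a column over \(\mat(q, B)\). After cancelling \(1\) the relation (\ref{Relation}) becomes an identity in the non-unital ring \(I\), so this new column is unimodular modulo \(J' = \mat(q, B)\, (zc)\). Note that \(J' \subseteq \mat(q, \mathfrak a) \cap J\), because \(b (zc) = (bz) c\) and \(bz \in \mat(q, \mathfrak a) \subseteq A\) for every \(b \in \mat(q, B)\).

Let \(l = n'q\). There is \(g \in \elem(n', \mat(q, B)) = \elem(l, B)\) such that \(g (e_1 + v') \equiv e_1 \pmod{J'}\). The image \(g_0 \in \elem(l, K)\) of \(g\) fixes the block column \(e_1\), so \(h = g_0^{-1} g\) satisfies the same congruence. The matrix \(h\) is a product of conjugates of \(T_{ij}(a)\), \(a \in \mathfrak a\), by elements of \(\elem(l, K)\). Hence \(h \in \elem(l, \mathfrak o^2)\) by lemma \ref{Conjugation} applied to \(\mathfrak o^2\). The \(l\) indices are divided into \(n'\) groups of size \(q\). Using the relation \(T_{ij}(ab) = [T_{ik}(a), T_{kj}(b)]\), we write \(h\) as a product of transvections \(T_{ij}(a)\) with \(a \in \mathfrak o\) and with \(i\), \(j\) from different groups.

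In other words, \(h = 1 + h'\) is a product of elementary transvections of size \(n'\) with parameters from the non-unital subring \(\mat(q, \mathfrak o) \subseteq A\). The same product computed over \(A\) is an element \(1 + h' \in \elem(n', A)\), and the column \((1 + h') v - e_1 = v' + h' e_1 + h' v'\) has entries in \(J' \subseteq J\).
\end{proof}

In the remaining case \(q = 1\) we spend the other half of the entries to get a non-trivial left ideal in every relevant simple factor.

\begin{lemma}\label{DivisionBlocks}
Suppose that \(n \geq \max(\sr(K) + r, 3)\), \(d \geq 2\), and \(\mathrm P(n, d - 1)\) holds. Then the type \((1, d)\) is \(n\)-good.
\end{lemma}
\begin{proof}
Let \(k = \lfloor (n - 1) / 2 \rfloor\) and \(n' = n - k\). Then \(4k \geq n\), \(n' \geq 2\), and \(2n' - 1 \geq n\).

Let \((A, y, C)\) be a stratum of type \((1, d)\) and \(S\) be the central subalgebra from lemma \ref{Conductor}. By proposition \ref{Monogenic} we have \(\sr(S) \leq n\). We may assume that the elements \(c_2, \ldots, c_{d^2}\) of the basis of \(C\) over its center \(Z\) lie in \(yA\), and we take \(c_1 = 1 \in A\). By lemma \ref{Conductor} there is an ideal \(I \leqt A\) such that \(I \subseteq yA \cap \sum_j S c_j\) and \(I_y = C\).

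Let \(v \equiv e_1 \pmod I\) be unimodular modulo a left ideal \(J\). For \(i \leq k\) write \(v_i = \sum_j s_{ij} c_j\) with \(s_{ij} \in S\). By (\ref{Relation}) the column \((v_1, \ldots, v_k)\) is unimodular modulo
\[J_1 = I \cap \bigl(J + \textstyle\sum_{i > k} A v_i\bigr).\]
Hence the finite \(S\)-module \(A / J_1\) equals \(\sum_{i, j} s_{ij} (A / J_1)\), and the column of all \(s_{ij}\) is unimodular modulo its annihilator \(S \cap J_1\). This column has length \(kd^2 \geq 4k \geq \sr(S)\), so we can make it unimodular by adding elements of \(S \cap J_1\). Such a modification preserves both the class of \(v\) and the congruence \(v \equiv e_1 \pmod I\).

Now let
\[J_2 = J + \textstyle\sum_{i \leq k} A v_i, \quad M = A / J_2, \quad \overline S = S / (S \cap J_2), \quad \overline A = A \otimes_S \overline S.\]
Then \(M\) is a faithful finite \(\overline S\)-module. We have \(M = IM\), since \(1 - v_1 \in I\) and \(v_1 \in J_2\). In particular, \(M = yM\), so \(y\) is invertible in \(\overline S\) and \(M = M_y = CM\). The identity of \(C\) lies in \(S_y\) and acts identically on \(M\), therefore it maps to \(1 \in \overline S\). It follows that \(\overline S\) is a factor-ring of \(Z\) and \(\overline A \cong C \otimes_Z \overline S\).

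So \(\overline A\) is \(r\)-bounded and its simple factors are the algebras \(C \otimes_Z F\) for the residue fields \(F\) of \(\overline S\). The module \(M \otimes_{\overline S} F\) is non-zero, because \(M\) is faithful and finite. It is the factor-module of \(C \otimes_Z F\) by a left ideal containing the images of \(v_1, \ldots, v_k\). These images are not all zero, since \(s_{ij}\) generate the unit ideal. Hence \(C \otimes_Z F\) is not a division algebra, i.e. it has type \((q, d')\) with \(q \geq 2\) and \(d' < d\).

By lemmas \ref{MatrixBlocks} and \ref{Devissage} the algebra \(\overline A\) is \(n'\)-transitive. The column \((v_{k + 1}, \ldots, v_n)\) is unimodular modulo \(J_2\), and \(J_2\) contains the kernel of \(A \rar \overline A\). So after applying an element of \(\elem(n', A)\) to this column we have \(v_{k + 1} \equiv 1 \pmod{J_2}\). Then the proper subcolumn \((v_1, \ldots, v_{k + 1})\) is unimodular modulo \(J\), and \(v \sim_J e_1\).
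\end{proof}

\begin{theorem}\label{NonCommutative}
Let \(A\) be a direct limit of \(r\)-bounded finite \(K\)-algebras. Then \(A\) is \(n\)-transitive for \(n \geq \max(\sr(K) + r, 3)\). In particular,
\[\sr(A) \leq \max(\sr(K) + r, 3).\]
\end{theorem}
\begin{proof}
We show by induction on \(m\) that all types of degree at most \(m\) are \(n\)-good, this implies \(\mathrm P(n, m)\) by lemma \ref{Devissage}. The case \(m = 1\) is lemma \ref{DegreeOne}. If \(m \geq 2\) and \(\mathrm P(n, m - 1)\) holds, then the types \((q, d)\) of degree \(m\) with \(q \geq 2\) are \(n\)-good by lemma \ref{MatrixBlocks} for \(n' = n\), and the type \((1, m)\) is \(n\)-good by lemma \ref{DivisionBlocks}. The degrees of the simple factors of any finite algebra are bounded, so the theorem follows from lemma \ref{Basic}.
\end{proof}

The theorem applies with \(r = 1\) to all quasi-finite algebras if \(K\) is a \(\mathbb Q\)-algebra. It also applies with \(r = 1\) to Azumaya algebras and to group algebras of locally finite groups over arbitrary \(K\), since in these cases the centers of the simple factors are separable. In general we have

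\begin{prop}\label{Endomorphisms}
Let \(M\) be a \(K\)-module generated by \(m \geq 2\) elements. Then every subalgebra \(A \subseteq \End_K(M)\) is quasi-finite and
\[\sr(A) \leq \max(\sr(K) + \lfloor \log_2 m \rfloor, 3).\]
In particular, this bound holds for every \(K\)-algebra generated by \(m\) elements as a module.
\end{prop}
\begin{proof}
Finitely many endomorphisms of \(M\) lift to matrices from \(\mat(m, K_0)\) for a Noetherian subring \(K_0 \subseteq K\). These matrices generate a finite \(K_0\)-algebra, so the endomorphisms generate a finite \(K\)-algebra. Hence \(A\) is quasi-finite and we may assume that it is finite.

Let \(\mathfrak p \in \Spec(K)\). The algebra \(A_{\mathfrak p}\) acts faithfully on \(M_{\mathfrak p}\). If \(x \in A_{\mathfrak p}\) annihilates all composition factors of \(M \otimes_K \kappa(\mathfrak p)\), then \(1 + x\) is surjective on \(M_{\mathfrak p}\) by Nakayama's lemma, so it has an inverse in \(K_{\mathfrak p}[x]\) by the same lemma applied over this ring. Therefore such \(x\) form an ideal contained in the Jacobson radical, and every simple \(A_{\mathfrak p}\)-module is one of these composition factors. It follows that the centers of the simple factors have degrees at most \(m\) over \(\kappa(\mathfrak p)\). Such field extensions are generated by \(\lfloor \log_2 m \rfloor\) elements, and we apply theorem \ref{NonCommutative}. For the last claim take \(M = A\).
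\end{proof}

Finally, our bounds may be substituted into any result that assumes only the ordinary stable rank condition. Let \(K\) be a commutative \(\mathbb Q\)-algebra and \(s = \max(\sr(K), 2)\). Then:
\begin{itemize}
\item The map \(\gl(n, A) / \elem(n, A) \rar \mathrm K_1(A)\) is bijective for every quasi-finite \(K\)-algebra \(A\) and \(n \geq s + 2\). Indeed, it is bijective for \(n \geq \sr(A) + 1\) by \cite{Bass, VaserStab}.
\item If \(M\) is a finite \(K\)-module, \(M \oplus X \cong M \oplus Y\), and \(X\) has a direct summand \(M^{s + 1}\), then \(X \cong Y\). Indeed, by \cite[section 1]{Warfield} it suffices to have a summand \(M^n\) with \(n \geq \sr(\End_K(M))\).
\item If \((R, \Delta)\) is a quasi-finite odd form \(K\)-algebra with a free orthogonal hyperbolic family of rank \(n \geq s + 3\), then \(\mathrm{KU}_1(n - 1; R, \Delta) \rar \mathrm{KU}_1(n; R, \Delta)\) is injective. Indeed, by \cite[theorem 3]{Voronetsky} this holds if the corner ring \(R_1\) of the first hyperbolic pair has stable rank at most \(n - 2\), and \(R_1\) is quasi-finite.
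\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bass}
H.~Bass. \(K\)-theory and stable algebra. \emph{Publ. Math. IH\'ES}, 22:5--60, 1964.

\bibitem{BassTate}
H.~Bass and J.~Tate. The Milnor ring of a global field. In \emph{Algebraic \(K\)-theory II}, Lecture Notes in Math. 342, pages 349--446. Springer, 1973.

\bibitem{BlochKato}
S.~Bloch and K.~Kato. \(p\)-adic \'etale cohomology. \emph{Publ. Math. IH\'ES}, 63:107--152, 1986.

\bibitem{CLQ}
T.~Coquand, H.~Lombardi, and C.~Quitt\'e. Generating non-Noetherian modules constructively. \emph{Manuscripta Math.}, 115:513--520, 2004.

\bibitem{EstesGuralnick}
D.~Estes and R.~Guralnick. Module equivalences: local to global when primitive polynomials represent units. \emph{J. Algebra}, 77:138--157, 1982.

\bibitem{EstesOhm}
D.~Estes and J.~Ohm. Stable range in commutative rings. \emph{J. Algebra}, 7:343--362, 1967.

\bibitem{GoodearlMenal}
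K.~Goodearl and P.~Menal. Stable range one for rings with many units. \emph{J. Pure Appl. Algebra}, 54:261--287, 1988.

\bibitem{Heinzer}
W.~Heinzer. \(J\)-Noetherian integral domains with \(1\) in the stable range. \emph{Proc. Amer. Math. Soc.}, 19:1369--1372, 1968.

\bibitem{Heitmann}
R.~Heitmann. Generating non-Noetherian modules efficiently. \emph{Michigan Math. J.}, 31:167--180, 1984.

\bibitem{KhuranaMittal}
D.~Khurana and S.~Mittal. Unit-central rings with stable range one. Preprint, arXiv:2612.21484, 2026.

\bibitem{Lam}
T.~Y.~Lam. \emph{Serre's problem on projective modules}. Springer, 2006.

\bibitem{Rost}
M.~Rost. Chow groups with coefficients. \emph{Doc. Math.}, 1:319--393, 1996.

\bibitem{Stein}
M.~Stein. Relativizing functors on rings and algebraic \(K\)-theory. \emph{J. Algebra}, 19:140--152, 1971.

\bibitem{SuslinSL}
A.~Suslin. On the structure of the special linear group over polynomial rings. \emph{Math. USSR Izv.}, 11:221--238, 1977.

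\bibitem{SuslinMennicke}
A.~Suslin. Mennicke symbols and their applications in the \(K\)-theory of fields. In \emph{Algebraic \(K\)-theory, Part I}, Lecture Notes in Math. 966, pages 334--356. Springer, 1982.

\bibitem{Totaro}
B.~Totaro. Milnor \(K\)-theory is the simplest part of algebraic \(K\)-theory. \emph{\(K\)-Theory}, 6:177--189, 1992.

\bibitem{Treil}
S.~Treil. The stable rank of the algebra \(H^\infty\) equals \(1\). \emph{J. Funct. Anal.}, 109:130--154, 1992.

\bibitem{VaserStab}
L.~Vaserstein. On the stabilization of the general linear group over a ring. \emph{Math. USSR Sb.}, 8:383--400, 1969.

\bibitem{VaserRank}
L.~Vaserstein. Stable rank of rings and dimensionality of topological spaces. \emph{Funct. Anal. Appl.}, 5:102--110, 1971.

\bibitem{Voronetsky}
E.~Voronetsky. Stability for odd unitary \(\mathrm K_1\). Preprint, arXiv, 2019.

\bibitem{Warfield}
R.~Warfield. Cancellation of modules and groups and stable range of endomorphism rings. \emph{Pacific J. Math.}, 91:457--485, 1980.

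\end{thebibliography}

\end{document}
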